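\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cH{\mathscr{H}}
\newcommand\cL{\mathscr{L}}
\newcommand\cM{\mathscr{M}}
\newcommand\cP{\mathscr{P}}
\newcommand\cR{\mathscr{R}}
\newcommand\cT{\mathscr{T}}
\newcommand\cU{\mathscr{U}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fh{\mathfrak{h}}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\Dom{\mathrm{Dom}}
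\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Endpoint results on complete manifolds]
{Endpoint results \\ for imaginary powers and Riesz transforms \\
without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an arbitrary complete connected Riemannian manifold of infinite volume.
We introduce an atomic Hardy-type space which interpolates with $L^2(M)$, and which the imaginary powers of the Laplacian and the Riesz transform map to $L^1(M)$, with bounds independent of $M$. The imaginary powers are also of weak type $(1,1)$.
If $M$ has bounded geometry and spectral gap, the space is the full Riesz--Hardy space, and so it properly contains the space $X^1(M)$ of Mauceri, Meda and Vallarino.
We deduce that their endpoint theorem extends to all locally doubling manifolds, and we show that $\exp(r^{4/3})$ is the critical volume growth for the integrability of the Riesz transform of atoms supported in balls.
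\end{abstract}

\maketitle

\section{Introduction} \label{s: intro}

Let $M$ be a complete connected Riemannian manifold of infinite volume, with Riemannian measure $\mu$ and nonnegative Laplace--Beltrami operator $\cL$. We say that $M$ is in the class $\cM$ if it has a lower bound on the Ricci curvature, positive injectivity radius and spectral gap. G.~Mauceri, S.~Meda and M.~Vallarino \cite[Theorem~1.1]{MMV} proved that, for $M$ in $\cM$, the operators $\cL^{iu}$ and $\nabla\cL^{-1/2}$ map their Hardy-type space $X^1(M)$ to $L^1(M)$. Our aim is to remove all three assumptions.

For $0<\ga<1$, call $Z^\ga$-\emph{atom} a function $A=\cL^\ga v$, where $v$ vanishes outside a set $E$ of finite measure and $\norm{A}{2}\le\mu(E)^{-1/2}$. The set $E$ is arbitrary, and $A$ need not vanish outside it. Write $Z^\ga(M)$ for the space generated by these atoms (Definition~\ref{d: Z}), and set
$$
\kappa_\ga(u):=\Bigl|\frac{\Gamma(-\ga)}{\Gamma(-\ga-iu)}\Bigr|
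\le C_\ga\,(1+|u|)^{\ga+1/2}\,\e^{\pi|u|/2}.
$$

\begin{theorem} \label{t: main}
Suppose that $M$ is a complete connected Riemannian manifold of infinite volume, that $\ga$ is in $(0,1)$ and that $u$ is in $\BR$. The following hold:
\begin{enumerate}
\item[(i)] $\nabla\cL^{-1/2}$ is bounded from $Z^{1/2}(M)$ to $L^1(M)$, with norm at most $1$;
\item[(ii)] $\cL^{iu}$ is bounded from $Z^\ga(M)$ to $L^1(M)$, with norm at most $1+\kappa_\ga(u)$, and it is of weak type $(1,1)$, with constant at most an absolute multiple of $\kappa_\ga(u)$;
\item[(iii)] if $0<\theta<1$ and $p=2/(2-\theta)$, then the complex interpolation space $\bigl(Z^\ga(M),L^2(M)\bigr)_{[\theta]}$ is $L^p(M)$, and the constants in the equivalence of norms depend only on $p$;
\item[(iv)] if $M$ is in $\cM$, then $Z^\ga(M)$ is the space $\fX^\ga(M)$ of \cite{MaMV1}, and hence it properly contains $X^1(M)$.
\end{enumerate}
\end{theorem}

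The atoms are designed so as to make (i) easy. What has to be shown is that they control nonlocal operators too, and that they generate a large space. Parts (iii) and (iv) are two expressions of its size. A third concerns atoms supported in a ball $B$, normalised as in \cite{HLMMY}. We call them \emph{ball atoms}, and write $X^1_s(M)$ for the space generated by those associated to balls of radius at most $s$ (Definition~\ref{d: ball}). For $M$ in $\cM$ this space contains $X^1(M)$. Set
$$
\Theta(B):=\int_1^\infty\Bigl[\log\frac{\mu(tB)}{\mu(B)}\Bigr]^{3/2}\,\frac{\wrt t}{t^3}.
$$

\begin{theorem} \label{t: balls}
Suppose that $M$ is as in Theorem~\ref{t: main}. The following hold, with $C$ an absolute constant:
\begin{enumerate}
\item[(i)] if $\Theta(B)<\infty$, then every ball atom $A$ associated to $B$ is in $Z^{1/2}(M)$, and
$$
\norm{A}{Z^{1/2}}\le C\,\Bigl[\Bigl(\frac{\mu(4B)}{\mu(B)}\Bigr)^{1/2}+\Theta(B)\Bigr];
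$$
\item[(ii)] if $0<s\le\infty$ and $\mu(2B)\le D\,\mu(B)$ for all balls of radius at most $2s$, then $X^1_s(M)\subseteq Z^{1/2}(M)$, and $\nabla\cL^{-1/2}$ and $\cL^{iu}$ are bounded from $X^1_s(M)$ to $L^1(M)$, with norms at most $CD$ and $CD\,\kappa_{1/2}(u)$ respectively.
\end{enumerate}
\end{theorem}

Thus local doubling alone suffices for the theorem of \cite{MMV}. Moreover, all ball atoms have integrable Riesz transform as soon as $\mu(B(o,r))=O(\exp r^\alpha)$ for some $\alpha<4/3$. In Proposition~\ref{p: example} we show that this fails for $\alpha=4/3$, even on a Cartan--Hadamard surface with spectral gap. In particular, the atoms of \cite{MMV} cannot be used on arbitrary manifolds.

We now compare these statements with earlier work. In the class $\cM$, the result of \cite{MMV} was improved by A.~Martini, Meda and Vallarino \cite{MaMV1}. They proved that $\cL^{iu}$ maps $\fX^\ga(M)$ to the local Hardy space $\fh^1(M)$ for all $\ga>0$, and that $\nabla\cL^{-1/2}$ maps $\fX^{1/2}(M)$ to $L^1(M)$. Together with G.~Veronelli \cite{MMVV} they then showed that $\fX^{1/2}(M)$ consists of \emph{all} integrable functions with integrable Riesz transform. So the domain of the Riesz transform cannot be enlarged within $\cM$; Theorem~\ref{t: main} carries this optimal result to every $M$. For globally doubling manifolds, Hardy space estimates are in \cite{AMR,DY,HLMMY}.

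On arbitrary complete manifolds, R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li \cite{CJLL} have recently proved that the Riesz transform is of weak type $(1,1)$. They use the obstacle method of Y.~Ouyang, D.~Spector and C.B.~Stockdale \cite{OSS}, which was developed further in \cite{BHV,Ou}. Our atoms are modelled on the ``bad part'' of the decomposition used in these papers. The weak type assertion in Theorem~\ref{t: main}~(ii) is obtained by the same method. Once the pointwise bound in Proposition~\ref{p: tail}~(ii) is known, it may also be deduced from the domination criterion of R.~Ba\~nuelos, M.~Hormozi and A.~Volberg \cite[Theorem~3.4]{BHV}. Weak type estimates on arbitrary manifolds for a class of spectral multipliers are proved in \cite{LLL}; those multipliers vanish at $0$ and at $\infty$, so that imaginary powers are excluded. We know of no earlier Hardy space with properties (i)--(iii) on all $M$, and of no earlier statement of the weak type $(1,1)$ of $\cL^{iu}$ in this generality.

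The paper is organised as follows. Section~\ref{s: background} contains the definitions. In Section~\ref{s: atoms} we estimate atoms away from the set $E$; this estimate takes the place of the heat kernel bounds in \cite{MMV}. Parts (i) and (ii) of Theorem~\ref{t: main} are proved in Section~\ref{s: bounded}, part (iii) in Section~\ref{s: interpolation} and part (iv) in Section~\ref{s: bg}. Section~\ref{s: growth} is devoted to Theorem~\ref{t: balls} and to its sharpness.

The letters $c$ and $C$ stand for positive constants whose values may change at each occurrence.

\section{Hardy-type spaces: definitions and background} \label{s: background}

Domains of operators are taken in $L^2(M)$. Since $\mu(M)=\infty$, the operator $\cL$ is injective on $L^2(M)$. The domain of $\cL^{1/2}$ is $W^{1,2}(M)$, and the Riesz transform $\cR=\nabla\cL^{-1/2}$ is the isometry of $L^2$ determined by $\cR\cL^{1/2}v=\nabla v$. If $B$ is a geodesic ball, then $r_B$ is its radius and $tB$ is the concentric ball of radius $t\,r_B$.

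The heat semigroup $\cH_t=\e^{-t\cL}$ has a positive symmetric kernel $h_t$ and is contractive on every $L^p(M)$. The Poisson semigroup is
\begin{equation} \label{f: subord}
\cP_t=\e^{-t\cL^{1/2}}=\frac{t}{2\sqrt\pi}\int_0^\infty \e^{-t^2/4s}\,\cH_s\,\frac{\wrt s}{s^{3/2}}.
\end{equation}
We shall use the following facts, which hold on every $M$.
\begin{enumerate}
\item[(a)] \emph{Stein's maximal theorem} \cite[Chapter~III]{St}: $\norm{\sup_{t>0}|\cP_tf|}{2}\le C\norm{f}{2}$.
\item[(b)] The \emph{Davies--Gaffney inequality} \cite[Chapter~12]{Gr}: if $F$ is at distance at least $d$ from the support of $f$, then $\norm{\cH_tf}{L^2(F)}\le\e^{-d^2/4t}\norm{f}{2}$.
\item[(c)] If $\log\mu(B(o,r))=O(r^2)$ as $r\to\infty$, then $M$ is \emph{stochastically complete}, i.e., $\cH_t1=1$; equivalently, bounded solutions of the heat equation are determined by their initial data \cite[Theorems~11.8 and~8.18]{Gr}.
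\item[(d)] $\cR$ is of weak type $(1,1)$ \cite[Theorem~1.1]{CJLL}.
\end{enumerate}
Operators of weak type $(1,1)$ are extended from $L^1\cap L^2$ to $L^1$ by continuity.

Given a bounded family of functions in $L^1(M)$, called atoms, the space that they \emph{generate} consists of the sums $f=\sum_jc_jA_j$, where the $A_j$ are atoms and $\{c_j\}$ is in $\ell^1$. The norm of $f$ is the infimum of $\sum_j|c_j|$ over all such representations. This is a Banach space, continuously included in $L^1(M)$.

\begin{definition} \label{d: Z}
Suppose that $0<\ga<1$ and that $E$ is a measurable set with $0<\mu(E)<\infty$. A $Z^\ga$-\emph{atom} associated to $E$ is a function $A=\cL^\ga v$, where
\begin{enumerate}
\item[(i)] $v$ is in $\Dom(\cL^\ga)$ and $v=0$ almost everywhere on $E^c$;
\item[(ii)] $\norm{A}{2}\le\mu(E)^{-1/2}$.
\end{enumerate}
The space generated by the $Z^\ga$-atoms is denoted by $Z^\ga(M)$.
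\end{definition}

The definition makes sense, because $\norm{A}{1}\le2$ by Corollary~\ref{c: atoms} below. By homogeneity, if $v$ is in $\Dom(\cL^\ga)$ and $\{v\ne0\}$ has finite measure, then
\begin{equation} \label{f: basic}
\norm{\cL^\ga v}{Z^\ga}\le\mu\bigl(\{v\ne0\}\bigr)^{1/2}\,\norm{\cL^\ga v}{2}.
\end{equation}
We shall often sum such estimates. Note that a series which converges both in $L^2(M)$ and in $Z^\ga(M)$ has the same sum in the two spaces.

\begin{definition} \label{d: ball}
A \emph{ball atom} associated to the ball $B$ is a function $A=\cL\phi$, where $\phi$ is in $\Dom(\cL)$, is supported in $\overline B$, and
$$
\norm{A}{2}\le\mu(B)^{-1/2},\qquad \norm{\phi}{2}\le r_B^2\,\mu(B)^{-1/2}.
$$
The space generated by the ball atoms with $r_B\le s$ is denoted by $X^1_s(M)$.
\end{definition}

These are the $(1,2,1)$-atoms of \cite{HLMMY}. An $X^1$-atom in the sense of \cite{MMV} is a function supported in $B$, of $L^2$ norm at most $\mu(B)^{-1/2}$, and orthogonal to the functions whose Laplacian is constant near $\overline B$. For $M$ in $\cM$, the space $X^1(M)$ is generated by the $X^1$-atoms with $r_B\le s$, whatever the positive number $s$. If $s$ is small, these are uniformly bounded multiples of ball atoms, by \cite[Corollary~3.3]{MMV} and the Faber--Krahn inequality. Hence $X^1(M)\subseteq X^1_s(M)$ for all $s$.

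\section{Atoms and fractional powers of the Laplace--Beltrami operator} \label{s: atoms}

Fix $\ga$ in $(0,1)$ and set $c_\ga:=-1/\Gamma(-\ga)$, a positive number. Recall that
\begin{equation} \label{f: power}
\xi^z=-\frac1{\Gamma(-z)}\int_0^\infty(1-\e^{-t\xi})\,\frac{\wrt t}{t^{1+z}}
\qquad\forall\xi>0,\quad 0<\Re z<1.
\end{equation}
For a function $m$ on $(0,\infty)$, let $[m]_\ga$ be the infimum of the numbers $K$ for which there is a measurable function $\nu$ such that
\begin{equation} \label{f: class}
\xi^\ga m(\xi)=\int_0^\infty(1-\e^{-t\xi})\,\nu(t)\wrt t,\qquad |\nu(t)|\le K\,c_\ga\,t^{-1-\ga}.
\end{equation}
By \eqref{f: power}, $\sup|m|\le[m]_\ga$ and $[\xi^{iu}]_\ga\le\kappa_\ga(u)$; in particular $[1]_\ga=1$. The truncations of the integral in \eqref{f: class} are bounded by $K\xi^\ga$. Hence, by the spectral theorem,
\begin{equation} \label{f: limit}
m(\cL)\cL^\ga v=\lim_{\de\to0}\int_\de^\infty(v-\cH_tv)\,\nu(t)\wrt t
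\quad\hbox{in }L^2(M)\qquad\forall v\in\Dom(\cL^\ga).
\end{equation}
Write $S_\varphi$ for the sector $\{z\ne0:|\arg z|<\varphi\}$.

\begin{lemma} \label{l: sector}
If $\pi/2<\varphi<\pi$ and $m$ is bounded and holomorphic in $S_\varphi$, then $[m]_\ga\le C\sup_{S_\varphi}|m|$, where $C$ depends only on $\ga$ and $\varphi$.
\end{lemma}

\begin{proof}
Choose $\omega$ in $(\pi/2,\varphi)$. Cauchy's formula for $z^{\ga-1}m(z)$, multiplied by $\xi$, gives
$$
\xi^\ga m(\xi)=\frac1{2\pi i}\int_{\partial S_\omega}z^\ga m(z)\Bigl(\frac1{z-\xi}-\frac1z\Bigr)\wrt z.
$$
Since $\Re z<0$ on the contour, the last factor equals $\int_0^\infty\e^{tz}(1-\e^{-t\xi})\wrt t$. Set $\nu(t)=(2\pi i)^{-1}\int_{\partial S_\omega}z^\ga m(z)\,\e^{tz}\wrt z$. The identity $\int_0^\infty r^\ga\e^{-tr|\cos\omega|}\wrt r=C\,t^{-1-\ga}$ justifies the use of Fubini's theorem and gives the required bound for $\nu$.
\end{proof}

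For $v$ in $L^2(M)$ define the function $\cT v$, with values in $[0,\infty]$, by
$$
\cT v:=c_\ga\int_0^\infty\cH_t|v|\,\frac{\wrt t}{t^{1+\ga}}.
$$
The first part of the next proposition is an integrated form of Kato's inequality.

\begin{proposition} \label{p: tail}
Suppose that $v$ is in $\Dom(\cL^\ga)$ and vanishes outside a set $E$ of finite measure. The following hold:
\begin{enumerate}
\item[(i)] $\displaystyle\int_{E^c}\cT v\wrt\mu\le\int_E|\cL^\ga v|\wrt\mu$;
\item[(ii)] if $[m]_\ga<\infty$, then $|m(\cL)\cL^\ga v|\le[m]_\ga\,\cT v$ almost everywhere on $E^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $v$ is integrable. Choose a measurable function $\omega$ on $E$ with $|\omega|=1$ and $\omega v=|v|$. Since $\cH_t$ is a positive contraction on $L^1(M)$,
$$
\int_{E^c}\cH_t|v|\wrt\mu\le\int_E\bigl(|v|-\cH_t|v|\bigr)\wrt\mu
\le\Re\int_E\omega\,(v-\cH_tv)\wrt\mu.
$$
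Integrate over $(\de,\infty)$ against $c_\ga t^{-1-\ga}\wrt t$, and let $\de$ tend to $0$. The left hand side increases to $\int_{E^c}\cT v\wrt\mu$. The right hand side tends to $\Re\int_E\omega\,\cL^\ga v\wrt\mu$, by \eqref{f: limit} with $m=1$, because $\omega$ is in $L^2(E)$. This proves (i).

On $E^c$ the integrand in \eqref{f: limit} is $-\nu(t)\,\cH_tv$, so that each truncated integral is dominated there by $K\,\cT v$. This proves (ii).
\end{proof}

\begin{corollary} \label{c: atoms}
If $A$ is a $Z^\ga$-atom and $[m]_\ga<\infty$, then $\norm{m(\cL)A}{1}\le\sup|m|+[m]_\ga$.
\end{corollary}

\begin{proof}
By Schwarz's inequality, $\norm{m(\cL)A}{L^1(E)}\le\sup|m|$ and $\norm{A}{L^1(E)}\le1$. By Proposition~\ref{p: tail}, $\norm{m(\cL)A}{L^1(E^c)}\le[m]_\ga\norm{A}{L^1(E)}$.
\end{proof}

Atoms are produced by the following decomposition, which goes back to H.~Br\'ezis and W.A.~Strauss \cite{BS}; see also \cite{BHV,CJLL,OSS,Ou}. We include the proof, which uses the standard regularisation, because in Section~\ref{s: interpolation} we need (ii) for functions $\Phi$ other than the modulus.

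\begin{lemma} \label{l: BS}
Suppose that $f$ is a real function in $L^2(M)$ and that $\la,\vep>0$. There are real functions $g$ in $L^2(M)$ and $v$ in $\Dom(\cL^\ga)$ such that $f=g+\vep v+\cL^\ga v$ and
\begin{enumerate}
\item[(i)] $|g|\le\la$ and $gv=\la|v|$, so that $|g|=\la$ where $v\ne0$;
\item[(ii)] $\int_M\Phi(|g|+\vep|v|)\wrt\mu\le\int_M\Phi(f)\wrt\mu$ for every even convex function $\Phi$ on $\BR$ with $\Phi(0)=0$;
\item[(iii)] $\norm{\vep v}{2}\le\norm{\vep^{1/2}(\vep+\cL^\ga)^{-1/2}f}{2}$, and the right hand side tends to $0$ with $\vep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\chi$ is nondecreasing and Lipschitz on $\BR$, and $\chi(0)=0$. For real $w$ in $L^2(M)$, the inner product $\langle w-\cH_tw,\chi(w)\rangle$ equals
$$
\frac12\iint h_t(x,y)\bigl[w(x)-w(y)\bigr]\bigl[\chi(w(x))-\chi(w(y))\bigr]\wrt\mu\wrt\mu
+\int(1-\cH_t1)\,w\,\chi(w)\wrt\mu,
$$
which is nonnegative. By \eqref{f: limit}, if $w$ is in $\Dom(\cL^\ga)$, then
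\begin{equation} \label{f: positive}
\langle\cL^\ga w,\chi(w)\rangle\ge0.
\end{equation}

For $\de>0$ set $\beta_\de(s)=\max(-\la,\min(\la,s/\de))$. The function $s/\de-\beta_\de(s)$ has Lipschitz constant $1/\de$. Therefore
$$
w\mapsto(\cL^\ga+\vep+1/\de)^{-1}\bigl(f+w/\de-\beta_\de(w)\bigr)
$$
is a strict contraction of real $L^2(M)$. Let $v_\de$ be its fixed point, and set $g_\de=\beta_\de(v_\de)$ and $G_\de=g_\de+\vep v_\de$. Then $f=G_\de+\cL^\ga v_\de$. If $\Phi$ is as in (ii) and has Lipschitz derivative, then convexity and \eqref{f: positive} give
$$
\int_M\bigl[\Phi(f)-\Phi(G_\de)\bigr]\wrt\mu\ge\langle\cL^\ga v_\de,\Phi'(G_\de)\rangle\ge0.
$$
Every $\Phi$ as in (ii) is an increasing limit of such functions (its Moreau envelopes), so that $\int\Phi(G_\de)\wrt\mu\le\int\Phi(f)\wrt\mu$ in general. In particular, $\norm{g_\de}{2}\le\norm{G_\de}{2}\le\norm{f}{2}$.

The function $w_\de:=v_\de-\de g_\de$ satisfies $g_\de w_\de=\la|w_\de|$. Since $|g_\de|\le\la$, it follows that $(g_\de-g_\eta)(w_\de-w_\eta)\ge0$. Subtract the equations for $\de$ and $\eta$, and pair with $v_\de-v_\eta$:
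$$
\vep\norm{v_\de-v_\eta}{2}^2\le-\langle g_\de-g_\eta,\de g_\de-\eta g_\eta\rangle\le2(\de+\eta)\norm{f}{2}^2.
$$
Thus, along a sequence $\de\to0$, both $v_\de$ and $w_\de$ converge in $L^2(M)$ to a function $v$, and $g_\de$ converges weakly to a function $g$ with $|g|\le\la$. The graph of $\cL^\ga$ is weakly closed, whence the decomposition of $f$. Integrating $g_\de w_\de=\la|w_\de|$ over sets of finite measure and passing to the limit, we get (i). Then $|g+\vep v|=|g|+\vep|v|$, and (ii) follows from the weak lower semicontinuity of convex integrals.

Finally, $gv\ge0$ implies that $\langle(\vep+\cL^\ga)v,v\rangle\le\langle f,v\rangle$. Hence
$$
\vep^{1/2}\norm{v}{2}\le\norm{(\vep+\cL^\ga)^{1/2}v}{2}\le\norm{(\vep+\cL^\ga)^{-1/2}f}{2}.
$$
This, the spectral theorem and the injectivity of $\cL$ give (iii).
\end{proof}

\section{Boundedness of imaginary powers and of the Riesz transform} \label{s: bounded}

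Part (ii) of Theorem~\ref{t: main} is the case $m(\xi)=\xi^{iu}$ of the following result.

\begin{theorem} \label{t: multipliers}
Suppose that $[m]_\ga<\infty$. The following hold:
\begin{enumerate}
\item[(i)] $m(\cL)$ is of weak type $(1,1)$, with constant at most an absolute multiple of~$[m]_\ga$;
\item[(ii)] $m(\cL)$ is bounded from $Z^\ga(M)$ to $L^1(M)$, with norm at most $\sup|m|+[m]_\ga$;
\item[(iii)] if $m$ is as in Lemma~\ref{l: sector}, then, with $C$ depending only on $\ga$ and $\varphi$,
$$
\Bigl\Vert\sup_{t>0}|\cP_t\,m(\cL)f|\Bigr\Vert_1\le C\,\sup_{S_\varphi}|m|\ \norm{f}{Z^\ga}\qquad\forall f\in Z^\ga(M).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), we may assume that $[m]_\ga=1$ and that $f$ is a real function in $L^1\cap L^2$. Apply Lemma~\ref{l: BS} and set $E=\{v\ne0\}$. The choice $\Phi(s)=|s|$ shows that
$$
\la\,\mu(E)\le\norm{f}{1},\qquad\norm{g}{2}^2\le\la\norm{f}{1},\qquad\norm{\cL^\ga v}{1}\le2\norm{f}{1}.
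$$
By Chebyshev's inequality and Proposition~\ref{p: tail},
$$
\begin{aligned}
\mu\bigl(\{|m(\cL)f|>\la\}\bigr)
&\le\mu(E)+\frac4{\la^2}\norm{m(\cL)(g+\vep v)}{2}^2+\frac2\la\norm{m(\cL)\cL^\ga v}{L^1(E^c)}\\
&\le\frac5\la\norm{f}{1}+\frac4{\la^2}\Bigl[\bigl(\la\norm{f}{1}\bigr)^{1/2}+\norm{\vep v}{2}\Bigr]^2.
\end{aligned}
$$
As $\vep\to0$ the right hand side tends to $9\norm{f}{1}/\la$, as required.

Next, let $f=\sum_jc_jA_j$ be an atomic decomposition. By (i), $\sum_jc_j\,m(\cL)A_j$ converges to $m(\cL)f$ in measure. By Corollary~\ref{c: atoms} it converges absolutely in $L^1(M)$, and (ii) follows.

In view of this convergence, it suffices to prove (iii) for an atom $A=\cL^\ga v$ associated to a set $E$. By continuity we may take the supremum over rational $t$. Its integral over $E$ is at most $C\sup|m|$, by Schwarz's inequality and (a). Since $|\e^{-t\sqrt z}|\le1$ on $S_\varphi$, Lemma~\ref{l: sector} and Proposition~\ref{p: tail}~(ii) show that on $E^c$ it is dominated by $C\sup_{S_\varphi}|m|\,\cT v$. To conclude, recall that $\int_{E^c}\cT v\wrt\mu\le1$.
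\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}~{\rm(i)}]
If $A=\cL^{1/2}v$ is an atom associated to $E$, then $\cR A=\nabla v$. The gradient of a function in $W^{1,2}(M)$ vanishes almost everywhere on the zero set of that function. Hence
$$
\norm{\cR A}{1}\le\mu(E)^{1/2}\norm{\nabla v}{2}=\mu(E)^{1/2}\norm{A}{2}\le1.
$$
We pass to sums of atoms as above, using (d).
\end{proof}

\section{Interpolation} \label{s: interpolation}

As in the classical theory (see \cite{CW}), we take differences of decompositions at consecutive dyadic heights. Here the differences are not supported in the exceptional sets, and we use Lemma~\ref{l: BS}~(ii) to show that they are almost orthogonal.

\begin{proof}[Proof of Theorem~\ref{t: main}~{\rm(iii)}]
In this proof $C$ depends only on $p$. Write $Y$ for the interpolation space. Since $\norm{f}{1}\le2\norm{f}{Z^\ga}$, we have $Y\subseteq L^p(M)$ and $\norm{f}{p}\le2\norm{f}{Y}$.

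\emph{Step~I: reduction.} It suffices to show that each $f$ in $L^p(M)$ is a limit in $L^p(M)$ of functions whose norm in $Y$ is at most $C\norm{f}{p}$. Indeed, by iteration, $f$ is then the sum in $L^p(M)$ of a series $\sum_{j\ge0}f_j$ with $\norm{f_j}{Y}\le C\,2^{-j}\norm{f}{p}$, and $Y$ is complete. We may assume that $f$ is real, bounded and integrable, and that $\norm{f}{p}=1$.

\emph{Step~II: decomposition.} Fix a positive integer $K$ with $\norm{f}{\infty}\le2^K$, and let $\vep>0$. For $-K\le k<K$, let $g_k$ and $v_k$ be given by Lemma~\ref{l: BS} with $\la=2^k$. Set $g_K=f$ and $v_K=0$; this pair satisfies the conclusions of that lemma with $\la=2^K$. Define
$$
q=(p+2)/2,\qquad a_k=2^{-k}|g_k|,\qquad N_k=\int_Ma_k^q\wrt\mu.
$$
Since $a_k\le1$, with equality where $v_k\ne0$,
\begin{equation} \label{f: Nk}
\mu\bigl(\{v_k\ne0\}\bigr)\le N_k,\qquad\norm{g_k}{2}^2\le4^kN_k.
\end{equation}
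Let $\Psi(s)$ be $s^q$ on $[0,1]$ and $1+q(s-1)$ on $[1,\infty)$. Then $\Psi$ is convex and $\Psi(s)\le2\min(s,s^q)$. Apply Lemma~\ref{l: BS}~(ii) with $\Phi(s)=\Psi(2^{-k}|s|)$. Since $1<p<q$,
\begin{equation} \label{f: sum Nk}
\sum_k2^{kp}N_k\le2\int_M\sum_{k\in\BZ}2^{kp}\min\bigl(2^{-k}|f|,2^{-kq}|f|^q\bigr)\wrt\mu\le C.
\end{equation}
For $-K\le k<K$ set
$$
d_k:=\cL^\ga(v_k-v_{k+1})=g_{k+1}-g_k+\vep(v_{k+1}-v_k),
$$
and consider the entire function, with values in $Z^\ga(M)\cap L^2(M)$,
$$
F(z):=\e^{(z-\theta)^2}\sum_{k=-K}^{K-1}2^{kp(\theta-z)/2}\,d_k.
$$

\emph{Step~III: boundary estimates.} We write $o(1)$ for quantities that tend to $0$ with $\vep$ when $K$ is fixed, uniformly with respect to $y$ in $\BR$. By \eqref{f: basic}, \eqref{f: Nk}, \eqref{f: sum Nk} and Lemma~\ref{l: BS}~(iii), $\norm{d_k}{Z^\ga}\le C\,2^k(N_k+N_{k+1})+o(1)$. Since $p\theta/2=p-1$,
$$
\norm{F(iy)}{Z^\ga}\le C\sum_k2^{kp}N_k+o(1)\le C+o(1).
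$$
Since $p(\theta-1)/2=p/2-1$,
$$
\norm{F(1+iy)}{2}\le C\,\Bigl\Vert\sum_k2^{kp/2}a_k\Bigr\Vert_2+o(1).
$$
Set $b_k=2^{kp}a_k^q$ and $\eta=p\,(1/q-1/2)>0$. As $a_j\le a_j^{q-1}$, for $j\le k$ we have
$$
2^{(j+k)p/2}a_ja_k\le2^{-\eta(k-j)}\,b_j^{1-1/q}\,b_k^{1/q}\le2^{-\eta(k-j)}(b_j+b_k).
$$
Therefore $\bigl(\sum_k2^{kp/2}a_k\bigr)^2\le C\sum_kb_k$, and \eqref{f: sum Nk} gives $\norm{F(1+iy)}{2}\le C+o(1)$. Thus $\norm{F(\theta)}{Y}\le C+o(1)$.

Finally, $f-F(\theta)=g_{-K}+\vep v_{-K}$. This function has $L^1$ norm at most $\norm{f}{1}$ and $L^2$ norm at most $(2^{-K}\norm{f}{1})^{1/2}+o(1)$. Its $L^p$ norm is as small as we please if we choose first $K$ large and then $\vep$ small.
\end{proof}

\begin{remark}
The exponential rate $\pi/2$ in Theorem~\ref{t: main}~(ii) is optimal. Suppose that on the hyperbolic plane one of the two norms considered there is $O(\e^{\omega|u|})$, where $\omega\ge0$. By interpolation, so is the norm of $\cL^{iu}$ on $L^p$, for each $p$ in $(1,2)$. By \cite{CS}, this norm dominates $|(\zeta^2+1/4)^{iu}|$ whenever $|\Im\zeta|<1/p-1/2$. The supremum of $|\arg(\zeta^2+1/4)|$ over the strip $|\Im\zeta|<1/2$ is $\pi/2$. Hence $\omega\ge\pi/2$.
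\end{remark}

\section{Manifolds with bounded geometry and spectral gap} \label{s: bg}

In this section $M$ is an $n$-dimensional manifold in $\cM$, and constants may depend on $M$ and $\ga$. An $\fh^1$-\emph{atom} is a function $a$ supported in a ball $B$ with $r_B\le1$, such that $\norm{a}{2}\le\mu(B)^{-1/2}$, and $\int a\wrt\mu=0$ unless $r_B=1$. These atoms generate the local Hardy space $\fh^1(M)$. Set $\cU_\tau=\cL(\tau+\cL)^{-1}$ for $\tau>0$. The space $\fX^\ga(M)$ is the isometric image of $\fh^1(M)$ under $\cU_1^\ga$. We need the following known facts.
\begin{enumerate}
\item[(e)] The operator $\cU_\tau^\ga$ is bounded on $L^1(M)$, and it is an isomorphism of $\fh^1(M)$ onto $\fX^\ga(M)$ for every $\tau>0$. Furthermore, $X^1(M)\subseteq\fX^1(M)\subsetneq\fX^\ga(M)$ for $\ga<1$ \cite[Section~1 and Propositions~3.5 and~4.14]{MaMV1}, \cite[Section~2]{MMVV}.
\item[(f)] $\cL$ is sectorial of angle $\pi/2$ on $\fh^1(M)$ \cite[Theorem~3.1]{MaMV1}. Hence $\psi(\cL)$ is bounded on $\fh^1(M)$ if $\psi$ is bounded and holomorphic in $S_{3\pi/4}$ and has limits at $0$ and $\infty$, approached at a power rate \cite[Theorem~2.3.3]{Ha}.
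\item[(g)] An integrable function $f$ is in $\fh^1(M)$ if $f^*:=\sup_{0<t\le1}|\cP_tf|$ is integrable, and $\norm{f}{\fh^1}\le C\,(\norm{f}{1}+\norm{f^*}{1})$ \cite{MaMV2}.
\item[(h)] There is a constant $\beta$ such that $\mu(B)\le C\,r_B^n\,\e^{2\beta r_B}$ for all balls, and $\mu(B)\ge c\,r_B^n$ if $r_B\le1$. For $0<t\le1$ we have $\norm{\cH_tf}{\infty}\le C\,t^{-n/4}\norm{f}{2}$ and $\norm{\nabla\cH_tf}{\infty}\le C\,t^{-1/2}\norm{f}{\infty}$. See \cite[Section~2]{MaMV1} and \cite[Theorem~4.7.2]{BGL}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t: main}~{\rm(iv)}]
\emph{Step~I: $Z^\ga(M)\subseteq\fX^\ga(M)$.} Let $A=\cL^\ga v$ be an atom associated to $E$. By Theorem~\ref{t: multipliers}~(iii) and (g), $\norm{A}{\fh^1}\le C$. The spectral gap gives $\norm{v}{2}\le C\mu(E)^{-1/2}$. Hence $\norm{v}{1}\le C$ and, by (a), $\norm{v^*}{L^1(E)}\le C$. For $t\le1$ the density in \eqref{f: subord} is at most $C\min(s^{-1},s^{-3/2})$. Therefore
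$$
v^*\le C\,\cT v+C\int_1^\infty\cH_s|v|\,\frac{\wrt s}{s^{3/2}},
$$
and $\norm{v^*}{L^1(E^c)}\le C$ by Proposition~\ref{p: tail}. Thus $\norm{v}{\fh^1}\le C$.

The function $\psi(z)=(1+z)^\ga/(1+z^\ga)$ is as in (f), and $A=\cU_1^\ga\,\psi(\cL)(v+A)$. Consequently $\norm{A}{\fX^\ga}\le C$. The inclusion follows, because $\fX^\ga(M)$ is complete and continuously included in $L^1(M)$.

\emph{Step~II: an estimate for $\fh^1$-atoms.} Let $a$ be an $\fh^1$-atom associated to the ball $B(o,r)$. If $a$ has vanishing integral and $t\le1$, then, by (h),
$$
|\langle\cH_ta,f\rangle|\le r\,\norm{\nabla\cH_tf}{\infty}\le C\,r\,t^{-(n+2)/4}\norm{f}{2}\qquad\forall f\in L^2(M).
$$
If instead $r=1$, then $\norm{\cH_ta}{2}\le C$. In either case $\norm{\cH_ta}{2}\le C\,r\,(1+t^{-(n+2)/4})$ for all $t>0$. Fix an integer $N>(n+2)/4$. Then, for all $\rho>0$,
\begin{equation} \label{f: resolvent}
\norm{(1+\rho^2\cL)^{-N}a}{2}\le C\int_0^\infty s^{N-1}\e^{-s}\norm{\cH_{s\rho^2}a}{2}\wrt s\le C\,r\,(1+\rho^{-1-n/2}).
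\end{equation}

\emph{Step~III: $\fX^\ga(M)\subseteq Z^\ga(M)$.} By (e), it suffices to find $\tau$ such that $\norm{\cU_\tau^\ga a}{Z^\ga}\le C$ for all $\fh^1$-atoms $a$. We use the wave equation method of \cite{CGT}. Insert the identity
$$
\e^{-t\xi^2}=\frac1{\sqrt{4\pi t^3}}\int_0^\infty s\,\e^{-s^2/4t}\,\frac{\sin s\xi}\xi\wrt s
$$
in the formula $(\tau+\xi^2)^{-\ga}=\Gamma(\ga)^{-1}\int_0^\infty t^{\ga-1}\e^{-t(\tau+\xi^2)}\wrt t$, and put $t=s^2y$. We obtain
$$
(\tau+\xi^2)^{-\ga}=\int_0^\infty k(s)\,\frac{\sin s\xi}\xi\wrt s,\qquad
k(s)=c\,s^{2\ga-2}\int_0^\infty y^{\ga-5/2}\,\e^{-\tau s^2y-1/(4y)}\wrt y.
$$
Observe that $|(s\partial_s)^\ell\e^{-\tau s^2y}|\le C_\ell\,\e^{-\tau s^2y/2}$ and that $\tau s^2y/2+1/(8y)\ge\sqrt\tau\,s/2$. Hence $|k^{(\ell)}(s)|\le C_\ell\,s^{2\ga-2-\ell}\,\e^{-\sqrt\tau s/2}$ for every $\ell\ge0$.

Choose $\omega$ in $C_c^\infty(1/2,2)$ with $\sum_{j\in\BZ}\omega(2^{-j}s)=1$ for $s>0$. Set $\rho_j=2^jr$ and
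$$
F_j(\xi)=\int_0^\infty\omega(s/\rho_j)\,k(s)\,\frac{\sin s\xi}\xi\wrt s,\qquad v_j=F_j(\cL^{1/2})\,a.
$$
A direct estimate when $\rho_j\xi\le1$, and integration by parts otherwise, show that
$$
|F_j(\xi)|\le C\,\rho_j^{2\ga}\,\e^{-\sqrt\tau\rho_j/4}\,(1+\rho_j^2\xi^2)^{-N-1}\qquad\forall\xi>0.
$$
In particular, $\sum_j(1+\xi^{2\ga})|F_j(\xi)|\le C$. Thus $\sum_jv_j$ converges to $(\tau+\cL)^{-\ga}a$ in the graph norm of $\cL^\ga$, and $\cU_\tau^\ga a=\sum_j\cL^\ga v_j$. By finite propagation speed, $v_j$ vanishes outside $B(o,r+2\rho_j)$.

The function $w=\sum_{j\le0}v_j$ vanishes outside $B(o,3r)$, and $\norm{\cL^\ga w}{2}\le C\norm{a}{2}$. Hence $\norm{\cL^\ga w}{Z^\ga}\le C$, by \eqref{f: basic} and (h). For $j\ge1$ we use \eqref{f: resolvent} as well, and get
$$
\norm{\cL^\ga v_j}{Z^\ga}\le C\,\rho_j^{n/2}\,\e^{(\beta-\sqrt\tau/4)\rho_j}\,r\,(1+\rho_j^{-1-n/2})\le C\,\frac r{\rho_j}=C\,2^{-j},
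$$
provided that $\sqrt\tau>4\beta$. Summing over $j$ concludes the proof.
\end{proof}

\section{Locally doubling manifolds and the critical volume growth} \label{s: growth}

We return to an arbitrary $M$. With no Harnack inequality at our disposal, we decompose the heat flow along its own level sets, in the manner of Maz'ya's truncation method. The cost of doing so is measured by the \emph{Fisher information}
$$
I(w):=\int_{\{w>0\}}\frac{|\nabla w|^2}w\wrt\mu.
$$

\begin{lemma} \label{l: Fisher}
If $w$ is a nonnegative function in $L^1(M)\cap W^{1,2}(M)$ and $I(w)<\infty$, then $\cL^{1/2}w$ is in $Z^{1/2}(M)$ and $\norm{\cL^{1/2}w}{Z^{1/2}}\le8\,\norm{w}{1}^{1/2}\,I(w)^{1/2}$.
\end{lemma}

\begin{proof}
For $k$ in $\BZ$, let $\zeta_k$ be the continuous function that vanishes outside $(2^{k-1},2^{k+1})$, equals $2^k$ at $2^k$, and is affine on the two intervals in between. The function $\sum_{|k|\le N}\zeta_k$ has Lipschitz constant $2$, vanishes at $0$, and is the identity on $[2^{-N},2^N]$. By dominated convergence, $w=\sum_k\zeta_k(w)$ in $W^{1,2}(M)$. Each point lies in at most two of the sets $E_k=\{2^{k-1}<w<2^{k+1}\}$. By \eqref{f: basic} and Schwarz's inequality,
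$$
\sum_k\norm{\cL^{1/2}\zeta_k(w)}{Z^{1/2}}
\le2\,\Bigl[\sum_k2^k\mu(E_k)\Bigr]^{1/2}\Bigl[\sum_k2^{-k}\int_{E_k}|\nabla w|^2\wrt\mu\Bigr]^{1/2}.
$$
The two sums on the right are at most $4\norm{w}{1}$ and $4I(w)$ respectively.
\end{proof}

Fisher information is the rate at which the heat flow dissipates entropy, and entropy can be bounded in terms of volume growth, an idea that goes back to J.~Nash \cite{N}. This is how the lemma will be applied.

\begin{proof}[Proof of Theorem~\ref{t: balls}]
In this proof all constants are absolute. Statement (i) is unaffected if the distance and the measure are multiplied by positive constants, the atoms being renormalised accordingly. So we assume that $r_B=1$ and $\mu(B)=1$. Then $A=\cL\phi$, where $\phi$ and $A$ are supported in $\overline B$ and have $L^2$ norm at most $1$.

\emph{Step~I: choice of the time scales.} Set $V_j=\mu(2^jB)$ and, for $j\ge1$,
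$$
\alpha_j=4^{-j}\,(j+\log V_{j+2}),\qquad\alpha_j^*=\sup_{i\ge j}\alpha_i,\qquad T_j=\frac1{128\,\alpha_j^*}.
$$
The interval $(2^{j+2},2^{j+3})$ contributes at least $c\,4^{-j}(\log V_{j+2})^{3/2}$ to $\Theta(B)$. Hence
\begin{equation} \label{f: alpha}
\sum_{j\ge1}2^j(\alpha_j^*)^{3/2}\le\sum_{j\ge1}2^j\sum_{i\ge j}\alpha_i^{3/2}\le2\sum_{i\ge1}2^i\alpha_i^{3/2}\le C\,\bigl(1+\Theta(B)\bigr).
\end{equation}
Thus $0<T_1<1$, and $T_j$ is nondecreasing and tends to $\infty$. Moreover $\log V_j=O(4^j)$, so that $M$ is stochastically complete by (c). By construction,
\begin{equation} \label{f: scales}
\exp\bigl(-4^i/(128\,T_j)\bigr)\le\e^{-i}\,V_{i+2}^{-1}\qquad\forall i\ge j.
\end{equation}
Set
$$
w_0=\int_0^{T_1}(\phi-\cH_t\phi)\,\frac{\wrt t}{t^{3/2}},\qquad W_j=\int_{T_j}^{T_{j+1}}\cH_t\,\frac{\wrt t}{t^{3/2}}.
$$
By \eqref{f: power} and the spectral theorem, with convergence in $L^2(M)$,
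\begin{equation} \label{f: splitting}
c_{1/2}^{-1}\,A=\cL^{1/2}w_0+2\,T_1^{-1/2}\cL^{1/2}\phi-\sum_{j\ge1}\cL^{1/2}W_j\phi.
\end{equation}
Since $\norm{\cL^{1/2}\phi}{2}\le1$, the second term has norm at most $C(1+\Theta(B))$ in $Z^{1/2}(M)$, by \eqref{f: basic} and \eqref{f: alpha}.

\emph{Step~II: small times.} If $\psi$ is supported in $\overline B$, $\norm{\psi}{2}\le1$ and $\rho\ge2$, then (b) gives
\begin{equation} \label{f: DG}
\norm{\cH_t\psi}{L^2(((3\rho/4)B)^c)}\le\e^{-\rho^2/(64t)}.
\end{equation}
Let $\eta$ be a function with values in $[0,1]$ and Lipschitz constant at most $2$, equal to $0$ on $(3\rho/4)B$ and to $1$ outside $\rho B$. We apply Caccioppoli's inequality
$$
\int_M\eta^2|\nabla U|^2\wrt\mu\le2\int_M\eta^2|U|\,|\cL U|\wrt\mu+4\int_M|\nabla\eta|^2|U|^2\wrt\mu
$$
to $U=\cH_t\phi$, and use \eqref{f: DG} for $\phi$ and for $A$. We find that the norm of $\cH_t\phi$ in $W^{1,2}((\rho B)^c)$ is at most $C\e^{-\rho^2/(64t)}$. By \eqref{f: scales}, for $i\ge1$,
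$$
\norm{w_0}{W^{1,2}((2^iB)^c)}\le C\int_0^{T_1}\e^{-4^i/(64t)}\,\frac{\wrt t}{t^{3/2}}\le C\,\e^{-4^i/(128T_1)}\le C\,\e^{-i}\,V_{i+2}^{-1}.
$$
Also $\norm{w_0}{2}\le2\norm{A}{2}$ and $\norm{\nabla w_0}{2}\le c_{1/2}^{-1}\norm{A}{2}$, by the spectral theorem. Take a partition of unity $\{\eta_i\}_{i\ge0}$ with $|\nabla\eta_i|\le1$, such that $\eta_0$ vanishes outside $4B$ and $\eta_i$ vanishes outside $2^{i+2}B\setminus2^iB$ for $i\ge1$. Then $w_0=\sum_i\eta_iw_0$ in $W^{1,2}(M)$, and \eqref{f: basic} yields
$$
\norm{\cL^{1/2}w_0}{Z^{1/2}}\le\sum_{i\ge0}V_{i+2}^{1/2}\,\norm{\nabla(\eta_iw_0)}{2}\le C\,V_2^{1/2}.
$$

\emph{Step~III: the entropy estimate.} Suppose that $\psi\ge0$ is supported in $\overline B$ and that $0<\norm{\psi}{2}\le1$. Set $U_t=\cH_t\psi$, so that $U_t>0$ and $\norm{U_t}{1}=\norm{\psi}{1}\le1$. We \emph{claim} that
\begin{equation} \label{f: entropy}
\int_0^{T_j}I(U_t)\wrt t\le3+\log V_j\qquad\forall j\ge1.
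\end{equation}
For $0<\de\le1$ and $s\ge0$ set $\Phi(s)=s\log(1+s/\de)$. Then $\Phi(0)=\Phi'(0)=0$ and $(s+\de)^{-1}\le\Phi''(s)\le2/\de$. Hence $t\mapsto\int\Phi(U_t)\wrt\mu$ is continuous on $[0,\infty)$, and its derivative for $t>0$ is $-\int\Phi''(U_t)|\nabla U_t|^2\wrt\mu$. We integrate from $0$ to $T=T_j$. Since $\Phi(s)=s\log(s+\de)-s\log\de$ and mass is conserved, the terms containing $\log\de$ cancel, and
$$
\begin{aligned}
\int_0^T\!\!\int_M\frac{|\nabla U_t|^2}{U_t+\de}\wrt\mu\wrt t
&\le\int_M\psi\log(\psi+\de)\wrt\mu-\int_MU_T\log(U_T+\de)\wrt\mu\\
&\le1+\int_MU_T\log^+(1/U_T)\wrt\mu.
\end{aligned}
$$
The inequality $s\log^+(1/s)\le s\log V_j+1/V_j$ shows that $2^jB$ contributes at most $\log V_j+1$ to the last integral. Outside $2^jB$ we use $s\log^+(1/s)\le s^{1/2}$. By H\"older's inequality, \eqref{f: DG} and \eqref{f: scales},
$$
\sum_{i\ge j}\int_{2^{i+1}B\setminus2^iB}U_T^{1/2}\wrt\mu
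\le\sum_{i\ge j}V_{i+1}^{3/4}\,\e^{-4^i/(128T_j)}\le\sum_{i\ge1}\e^{-i}\le1.
$$
We let $\de$ tend to $0$, and the claim follows by monotone convergence.

\emph{Step~IV: large times.} Let $\psi$ be as in Step~III. Then $\norm{W_j\psi}{1}\le2\,T_j^{-1/2}$. By Schwarz's inequality in the variable $t$, and by \eqref{f: entropy},
$$
I(W_j\psi)\le\int_{T_j}^{T_{j+1}}I(U_t)\,\frac{\wrt t}{t^{3/2}}\le T_j^{-3/2}\,(3+\log V_{j+1})\le3\,T_j^{-3/2}\,4^j\alpha_j.
$$
Lemma~\ref{l: Fisher} now gives
$$
\norm{\cL^{1/2}W_j\psi}{Z^{1/2}}\le C\,T_j^{-1}\,2^j\alpha_j^{1/2}\le C\,2^j(\alpha_j^*)^{3/2}.
$$
We apply this to the positive and negative parts of $\Re\phi$ and $\Im\phi$. By \eqref{f: alpha}, the series in \eqref{f: splitting} converges absolutely in $Z^{1/2}(M)$, and its sum has norm at most $C(1+\Theta(B))$. This proves (i).

\emph{Step~V: proof of {\rm(ii)}.} Suppose that $B=B(o,r)$, $r\le s$, and $R\ge r$. Let $\{x_i\}$ be a maximal $r$-separated subset of $B(o,R-r/2)$. The balls $B(x_i,r/2)$ are disjoint and lie in $B(o,R)$, while the balls $B(x_i,4r)$ cover $B(o,R+r)$. Hence $\mu(B(o,R+r))\le D^3\mu(B(o,R))$, and so $\mu(tB)\le D^{3t}\mu(B)$ for $t\ge1$. Therefore $\Theta(B)\le2\,(3\log D)^{3/2}$. Also $\mu(4B)\le D^2\mu(B)$. By (i), the inclusion of $X^1_s(M)$ in $Z^{1/2}(M)$ has norm at most $CD$, and Theorem~\ref{t: main} applies.
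\end{proof}

\begin{remark}
The classical Hardy space $H^1(\BR^n)$ is generated by ball atoms of all radii \cite{HLMMY}, and it is characterised by the Riesz transforms \cite{FS}. Hence Theorem~\ref{t: balls}~(ii) and Theorem~\ref{t: main}~(i) show that $Z^{1/2}(\BR^n)=H^1(\BR^n)$. Thus a single atomic definition yields the Riesz--Hardy space both on $\BR^n$ and on the manifolds in $\cM$.
\end{remark}

It remains to show that the exponent $4/3$ is critical.

\begin{proposition} \label{p: example}
There is a Cartan--Hadamard surface $M$ with spectral gap and $\mu(B(o,r))=O(\exp r^{4/3})$, and a function $A$ on $M$ which is both a ball atom and an $X^1$-atom, such that $\nabla\cL^{-1/2}A$ is not integrable.
\end{proposition}

\begin{proof}
Choose $r_0>1$ and a smooth convex function $\sigma$ on $[0,\infty)$ such that $\sigma(r)=r$ near $0$ and $\sigma(r)=\exp(r^{4/3})$ for $r\ge r_0$. Let $M$ be the plane with origin $o$ and metric $\mathrm dr^2+\sigma(r)^2\mathrm d\vartheta^2$. Its curvature $-\sigma''/\sigma$ is nonpositive, and its volume growth is as stated. It has spectral gap, because $-\cL r=\sigma'/\sigma$ has a positive lower bound, and it is stochastically complete by (c). The function
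$$
h=\exp\Bigl(-\int_r^\infty\frac{\wrt s}{\sigma(s)}\Bigr)\cos\vartheta
$$
is smooth and harmonic, and $|h|\le1$. Hence $\cH_th=h$, again by (c).

Let $\phi=\phi_0(r)\cos\vartheta$, where $\phi_0\ge0$ is in $C_c^\infty(0,1)$ and $\int\phi\,h\wrt\mu=1$. Since $\int\phi\wrt\mu=0$, the function $\cL\phi$ is orthogonal to the functions whose Laplacian is constant on $B(o,1)$. So a positive multiple of $\cL\phi$ is both an $X^1$-atom and a ball atom. We prove that $\cR\cL\phi=\nabla\cL^{1/2}\phi$ is not integrable.

By symmetry, $\cH_t\phi=U_t(r)\cos\vartheta$. On the half plane $\{\cos\vartheta>0\}$ this is the Dirichlet heat flow of a nonnegative function, so that $U_t\ge0$. Moreover $U_t\le\cH_t\phi_0$, and
\begin{equation} \label{f: mass}
\int_MU_t\wrt\mu\ge\int_Mh\,\cH_t\phi\wrt\mu=1.
\end{equation}
The function $\cL^{-1}\phi_0$ is radial, square integrable, and harmonic for $r>1$. Hence, for $r\ge r_0$, it is a multiple of $\int_r^\infty\sigma(s)^{-1}\wrt s$, which is at most $r^{-1/3}/\sigma(r)$. It follows that there is a constant $C_0$ such that
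\begin{equation} \label{f: occupation}
\int_0^\infty\!\!\int_{B(o,R)}U_t\wrt\mu\wrt t\le\int_{B(o,R)}\cL^{-1}\phi_0\wrt\mu\le C_0\,R^{2/3}\qquad\forall R\ge r_0.
\end{equation}
For large $T$ define $R$ by $C_0R^{2/3}=T/2$. By \eqref{f: mass} and \eqref{f: occupation}, $\int_T^{2T}\int_{\{r>R\}}U_t\wrt\mu\wrt t\ge T/2$. Therefore
\begin{equation} \label{f: dyadic}
\int_T^{2T}\frac{\wrt t}{t^{3/2}}\int_{\{r>r_0\}}r^{1/3}\,U_t\wrt\mu\ge(2T)^{-3/2}\,R^{1/3}\,\frac T2=c,
\end{equation}
where $c>0$ does not depend on $T$.

For $r\ge r_0$, formula \eqref{f: limit} gives $\cL^{1/2}\phi=-c_{1/2}\,w(r)\cos\vartheta$, where $w=\int_0^\infty U_t\,t^{-3/2}\wrt t$. Since $\cL^{1/2}\phi$ is smooth and square integrable, $w$ is smooth and $\liminf_{r\to\infty}w(r)=0$. Thus $w(r)\le\int_r^\infty|w'(s)|\wrt s$. By Tonelli's theorem and the identity $\sigma'=\frac43\,r^{1/3}\sigma$,
$$
\norm{\nabla\cL^{1/2}\phi}{1}\ge c\int_{r_0}^\infty|w'|\,\sigma\wrt r\ge c\int_{r_0}^\infty w\,\sigma'\wrt r
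\ge c\int_0^\infty\frac{\wrt t}{t^{3/2}}\int_{\{r>r_0\}}r^{1/3}\,U_t\wrt\mu.
$$
The last integral diverges, as we see by summing \eqref{f: dyadic} over dyadic values of $T$.
\end{proof}

\begin{thebibliography}{HLMMY}

\bibitem[AMR]{AMR} P. Auscher, A. McIntosh and E. Russ, Hardy spaces of differential forms on Riemannian manifolds, \emph{J. Geom. Anal.} \textbf{18} (2008), 192--248.

\bibitem[BGL]{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[BHV]{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, The Br\'ezis--Strauss decomposition and its applications, arXiv:2612.06870.

\bibitem[BS]{BS} H. Br\'ezis and W.A. Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} \textbf{25} (1973), 565--590.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} \textbf{17} (1982), 15--53.

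\bibitem[CJLL]{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem[CS]{CS} J.-L. Clerc and E.M. Stein, $L^p$-multipliers for noncompact symmetric spaces, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{71} (1974), 3911--3912.

\bibitem[CW]{CW} R.R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis, \emph{Bull. Amer. Math. Soc.} \textbf{83} (1977), 569--645.

\bibitem[DY]{DY} X.T. Duong and L. Yan, Spectral multipliers for Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates, \emph{J. Math. Soc. Japan} \textbf{63} (2011), 295--319.

\bibitem[FS]{FS} C. Fefferman and E.M. Stein, $H^p$ spaces of several variables, \emph{Acta Math.} \textbf{129} (1972), 137--193.

\bibitem[Gr]{Gr} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, Amer. Math. Soc. and International Press, 2009.

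\bibitem[Ha]{Ha} M. Haase, \emph{The Functional Calculus for Sectorial Operators}, Birkh\"auser, 2006.

\bibitem[HLMMY]{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates, \emph{Mem. Amer. Math. Soc.} \textbf{214} (2011), no.~1007.

\bibitem[LLL]{LLL} Bo Li, Ji Li and Jinxia Li, A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup, arXiv:2610.21847.

\bibitem[MaMV1]{MaMV1} A. Martini, S. Meda and M. Vallarino, A family of Hardy type spaces on nondoubling manifolds, \emph{Ann. Mat. Pura Appl.} \textbf{199} (2020), 2061--2085.

\bibitem[MaMV2]{MaMV2} A. Martini, S. Meda and M. Vallarino, Maximal characterisation of local Hardy spaces on locally doubling manifolds, \emph{Math. Z.} \textbf{300} (2022), 1705--1739.

\bibitem[MMVV]{MMVV} A. Martini, S. Meda, M. Vallarino and G. Veronelli, Inclusions and noninclusions of Hardy type spaces on certain nondoubling manifolds, arXiv:2207.02532.

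\bibitem[MMV]{MMV} G. Mauceri, S. Meda and M. Vallarino, Sharp endpoint results for imaginary powers and Riesz transforms on certain noncompact manifolds, arXiv:1305.7109.

\bibitem[N]{N} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} \textbf{80} (1958), 931--954.

\bibitem[Ou]{Ou} E.M. Ouhabaz, Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators, arXiv:2610.19469.

\bibitem[OSS]{OSS} Y. Ouyang, D. Spector and C.B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\BR^n$, arXiv:2608.18068.

\bibitem[St]{St} E.M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Studies \textbf{63}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
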